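\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}

\title[A short proof of a dimension-free estimate in $\ZZ^d$]
{On the dyadic maximal function over the balls in $\ZZ^d$:\\
a short proof of the dimension-free estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bourgain, Mirek, Stein and Wr\'obel
that the dyadic maximal function over Euclidean balls in $\ZZ^d$ is bounded on
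$\ell^p(\ZZ^d)$, $p\in[2,\infty]$, uniformly in $d$. One summation by parts
handles all scales, and the only maximal inequality we quote is the maximal
ergodic theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and statement of the result}
For $t>0$ let $B_t=\{x\in\ZZ^d\colon |x|\le t\}$, where $|x|$ is the Euclidean
norm, and consider the discrete Hardy--Littlewood averages
\[
\mathcal M_tf(x)=\frac1{|B_t|}\sum_{y\in B_t}f(x-y),\qquad x\in\ZZ^d.
\]
Stein \cite{St} proved that the maximal function of the corresponding averages
in $\RR^d$ has $L^p$ bounds independent of $d$ for every $p>1$. For $p=2$,
Bourgain \cite{B} extended this to all symmetric convex bodies. No result of
such generality holds in $\ZZ^d$: Bourgain, Mirek, Stein and Wr\'obel
\cite{BMSWc} obtained dimension-free bounds for cubes when $p>3/2$, but also
found ellipsoids for which these bounds fail. For Euclidean balls and radii in
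$\DD=\{1,2,4,\ldots\}$ they proved the following theorem.

\begin{theorem}[{\cite[Theorem 1.1]{BMSW}}]
\label{thm:main}
Let $p\in[2,\infty]$. There is $C_p>0$ such that for all $d\in\NN$ and
$f\in\ell^p(\ZZ^d)$,
\begin{equation}
\label{eq:main}
\big\|\sup_{N\in\DD}|\mathcal M_Nf|\big\|_{\ell^p(\ZZ^d)}
\le C_p\|f\|_{\ell^p(\ZZ^d)}.
\end{equation}
\end{theorem}

Our purpose is to give a short and elementary proof of Theorem \ref{thm:main}.
Besides Plancherel's theorem and interpolation, it uses only the classical
ergodic theorem of Hopf, Dunford and Schwartz in the following form; see
\cite{DS} or \cite[Section 1.6]{Kr}.

\begin{theorem}
\label{thm:erg}
Let $A$ be a positivity preserving linear operator which is a contraction on
both $\ell^1(\ZZ^d)$ and $\ell^\infty(\ZZ^d)$, and let
$R_n=\frac1n\sum_{k=0}^{n-1}A^k$. Then
$\|\sup_{n\in\NN}|R_ng|\|_{\ell^2}\le2\|g\|_{\ell^2}$ for all
$g\in\ell^2(\ZZ^d)$.
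\end{theorem}

\subsection{Earlier proofs}
The proof in \cite{BMSW} divides the radii into three ranges. For $N\gtrsim d$
it uses a comparison with Stein's theorem, established in \cite{BMSWp}. For
$d^{1/2}\lesssim N\lesssim d$ it combines lattice point counts, concentration
on the permutation group, and a reduction of the dimension which leads to the
Fourier estimates of \cite{B}. For $N\lesssim d^{1/2}$ it uses further counts
and the bound for Krawtchouk polynomials from \cite{HKS}. These methods were
extended to $q$-balls, $q>2$, with $N\ge d^{1/q}$ in \cite{KMPW}. Niksi\'nski
\cite{N} proved the dyadic estimate for all convex bodies invariant under
permutations and sign changes of the coordinates, by means of concentration
inequalities for their lattice points.

Recently Hormozi, Niksi\'nski and Wr\'obel \cite{HNW} proved \eqref{eq:main}
with the supremum over all radii and for all $p>1$; see also Jin and Su
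\cite{JS}. Both papers rely on a saddle-point analysis of theta functions, on
the maximal theorem for discrete Gaussians \cite{MSW}, and on \cite{BMSWp} for
large radii. We do not reprove these stronger results, and we use none of them.

\subsection{The strategy: one argument for all scales}
Let $V=\{\pm e_1,\ldots,\pm e_d\}$. The transition operator of the simple
random walk on $\ZZ^d$ and its multiplier are
\begin{equation}
\label{eq:A}
Af(x)=\frac1{2d}\sum_{v\in V}f(x-v),\qquad
\gamma(\xi)=\frac1{2d}\sum_{v\in V}e(v\cdot\xi)
=\frac1d\sum_{j=1}^d\cos(2\pi\xi_j),
\end{equation}
where $e(s)=e^{2\pi is}$. We majorize the kernel of $\mathcal M_N$ by a multiple
of a probability kernel $\nu_N$ with a softer edge. There are then two main
points.
\begin{enumerate}
\item[(i)] Fix $\xi$ and put $a_v=e(-v\cdot\xi)-\gamma(\xi)$. The Fourier
transform of $\sum_va_v\nu_N(\cdot-v)$ at $\xi$ equals
$\hat\nu_N(\xi)\sum_v|a_v|^2$. Since $\sum_va_v=0$, symmetry makes the
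translates behave like orthogonal functions. After a truncation this bounds
$|\hat\nu_N|$ by a multiple of $N^{-1}(1-\gamma^2)^{-1/2}$, up to a summable
error; see Proposition \ref{prop:inf}.
\item[(ii)] This bound gives nothing at $\xi=(1/2,\ldots,1/2)$, where
$\gamma=-1$. However, a nonnegative $f$ may be replaced by the larger function
$f+Af$, and the resulting factor $1+\gamma$ vanishes at that point.
\end{enumerate}

The remaining ingredients are borrowed. Comparing dyadic averages with a model
family through a square function is the scheme of \cite{B} and \cite{BMSW}.
From \cite{BMSW} we also take the parameter $\kappa=Nd^{-1/2}$, the proof of
Proposition \ref{prop:zero}, the idea of exploiting permutations and sign
changes, and the observation that $(1/2,\ldots,1/2)$ is an exceptional
frequency. Ergodic averages serve as a model family in \cite{HKS}.
Lemma \ref{lem:orth} is a version of the standard variance computation for
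exchangeable random variables.

\subsection{Notation}
\begin{enumerate}
\item[1.] We write $X\lesssim Y$ if $X\le CY$ with an absolute constant $C$, and
$s_+=\max\{s,0\}$.
\item[2.] We abbreviate $\ell^p(\ZZ^d)$ to $\ell^p$, and put
$\hat f(\xi)=\sum_{x\in\ZZ^d}f(x)e(x\cdot\xi)$ for $\xi\in\TT^d$.
\item[3.] For $a\in\CC^V$ we put $|a|^2=\sum_{v\in V}|a_v|^2$.
\item[4.] $G$ is the group of signed permutations of the coordinates of $\RR^d$.
If $\phi$ is a finitely supported radial function on $\ZZ^d$, then it is
$G$-invariant, and so
\begin{equation}
\label{eq:sym}
\sum_x\phi(x)x_j^2=\frac1d\sum_x\phi(x)|x|^2,\qquad 1\le j\le d.
\end{equation}
\end{enumerate}

\section{Estimates for the dyadic maximal function: all scales}

Given $d,N\in\NN$, we put
\[
\kappa=Nd^{-1/2},\qquad h=\lceil\kappa/2\rceil,\qquad L=h^2/3.
\]
Either $h=1$, or else $\kappa>2$ and $h\le\kappa$. In both cases
$\kappa\le2h$ and $h\le N$. Define
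\[
w(x)=\min\Big\{1,\frac{(N^2+L-|x|^2)_+}{L}\Big\},\qquad
\Omega=\{x\in\ZZ^d\colon|x|^2<N^2+L\},
\]
and $\nu_N=w/\|w\|_{\ell^1}$. Then $\ind{B_N}\le w\le\ind{\Omega}$. Since
$|x|^2\le2N^2$ on $\Omega$, identity \eqref{eq:sym} gives
\begin{equation}
\label{eq:mom}
\sum_x\nu_N(x)x_j^2\le2\kappa^2
\qquad\text{and}\qquad
\sum_{x\in\Omega}x_j^2\le2\kappa^2|\Omega|,\qquad 1\le j\le d.
\end{equation}
Theorem \ref{thm:main} will follow from two propositions. The first describes
$\hat\nu_N$ near the origin.

\begin{proposition}
\label{prop:zero}
For all $d,N\in\NN$ and $\xi\in\TT^d$,
\begin{equation}
\label{eq:zero}
|1-\hat\nu_N(\xi)|\le2N^2(1-\gamma(\xi)).
\end{equation}
\end{proposition}

\begin{proof}
As $\nu_N$ is even in each coordinate,
$\hat\nu_N(\xi)=\sum_x\nu_N(x)\prod_j\cos(2\pi x_j\xi_j)$. We have
$|1-\prod_jc_j|\le\sum_j(1-c_j)$ for $c_j\in[-1,1]$, and
$1-\cos k\theta\le k^2(1-\cos\theta)$ for $k\in\ZZ$. Hence, by \eqref{eq:mom},
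\[
|1-\hat\nu_N(\xi)|\le\sum_{j=1}^d(1-\cos(2\pi\xi_j))\sum_x\nu_N(x)x_j^2
\le2\kappa^2d\,(1-\gamma(\xi)).\qedhere
\]
\end{proof}

The second says that $\nu_N$ controls $\mathcal M_N$ and that $\hat\nu_N$ decays.

\begin{proposition}
\label{prop:inf}
For all $d,N\in\NN$ we have $\mathcal M_Nf\le18\,\nu_N*f$ whenever $f\ge0$.
Moreover, if $|\gamma(\xi)|<1$, then
\begin{equation}
\label{eq:inf}
|\hat\nu_N(\xi)|\lesssim
\frac1{N(1-\gamma(\xi)^2)^{1/2}}+\min\{\kappa^2,\kappa^{-2}\}.
\end{equation}
\end{proposition}

We postpone its proof and first derive the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $p=\infty$ is trivial, so by interpolation we may assume that $p=2$.
We may also assume that $f\ge0$. Let $A$ be given by \eqref{eq:A}, let $R_n$ be
as in Theorem \ref{thm:erg}, and put $g=f+Af$. Since $f\le g$,
Proposition \ref{prop:inf} gives
\[
\frac1{18}\sup_{N\in\DD}\mathcal M_Nf\le\sup_{N\in\DD}\nu_N*g
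\le\sup_{n\in\NN}R_ng+\Big(\sum_{N\in\DD}|\nu_N*g-R_{N^2}g|^2\Big)^{1/2}.
\]
The first term on the right has $\ell^2$ norm at most
$2\|g\|_{\ell^2}\le4\|f\|_{\ell^2}$. The multiplier of $R_n$ is
$r_n=\frac1n\sum_{k=0}^{n-1}\gamma^k$, and $\hat g=(1+\gamma)\hat f$. By
Plancherel's theorem it is therefore enough to show that
\begin{equation}
\label{eq:sq}
\sum_{N\in\DD}\Delta_N^2\lesssim1\quad\text{on }\TT^d,
\qquad\text{where}\qquad
\Delta_N=(1+\gamma)\,|\hat\nu_N-r_{N^2}|.
\end{equation}

Fix $\xi$. If $|\gamma|=1$, then $\Delta_N=0$ for all $N$. Otherwise put
$t=N^2(1-\gamma)>0$. From $|1-\gamma^k|\le k(1-\gamma)$ we get
$|1-r_{N^2}|\le t$, and summing the geometric series we get $|r_{N^2}|\le2/t$.
For $t\le1$ we combine the first bound with \eqref{eq:zero}. For $t>1$ we
combine the second with \eqref{eq:inf}, noting that
$(1+\gamma)N^{-1}(1-\gamma^2)^{-1/2}\le(2/t)^{1/2}$. This yields
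\[
\Delta_N\lesssim\min\{t,t^{-1/2}\}+\min\{\kappa^2,\kappa^{-2}\}.
\]
As $N$ runs through $\DD$, both $t$ and $\kappa^2$ run through geometric
progressions of ratio $4$, and \eqref{eq:sq} follows.
\end{proof}

\subsection{A preparatory estimate}
We need only one fact about the number of lattice points. It compares $B_N$ with
the slightly larger ball
\[
B^+=\{x\in\ZZ^d\colon|x|^2\le N^2+h^2\}.
\]

\begin{lemma}
\label{lem:count}
We have $|B^+|\le18(h/\kappa)^2|B_N|$ and $|\Omega|\le18|B_N|$.
\end{lemma}

\begin{proof}
Let $S=B^+\setminus B_N$. By \eqref{eq:sym},
$\sum_{x\in S}x_1^2\ge\kappa^2|S|$. The points with $|x_1|\le h-1<\kappa/2$
contribute at most $\kappa^2|S|/4$ to this sum. If $x\in S$ and $x_1\ge h$, then
$|x-he_1|^2\le|x|^2-h^2\le N^2$, so $x-he_1\in B_N$. Using the symmetry
$x\mapsto-x$ and \eqref{eq:sym} again, we obtain
\[
\frac34\kappa^2|S|\le2\sum_{\substack{x\in S\\x_1\ge h}}x_1^2
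\le2\sum_{y\in B_N}(y_1+h)^2\le2(\kappa^2+h^2)|B_N|\le10h^2|B_N|.
\]
Since $1\le4(h/\kappa)^2$ and $4+\frac{40}3\le18$, the first inequality follows.
For the second, note that $\Omega=B_N$ if $h=1$, while otherwise $h\le\kappa$
and $\Omega\subseteq B^+$.
\end{proof}

\subsection{Analysis on the group of signed permutations}
The next lemma is the source of the cancellation in \eqref{eq:inf}.

\begin{lemma}
\label{lem:orth}
Let $u_v\in\ell^2$, $v\in V$, be real functions such that
$u_{\sigma v}(\sigma x)=u_v(x)$ for all $\sigma\in G$, $v\in V$ and
$x\in\ZZ^d$. If $a\in\CC^V$ and $\sum_{v}a_v=0$, then
\[
\Big\|\sum_{v\in V}a_vu_v\Big\|_{\ell^2}\le2|a|\,\|u_{e_1}\|_{\ell^2}.
\]
\end{lemma}

\begin{proof}
The inner product $\langle u_v,u_{v'}\rangle$ depends only on the $G$-orbit of
the pair $(v,v')$. It thus takes a value $\alpha=\|u_{e_1}\|_{\ell^2}^2$ when
$v'=v$, a value $\beta$ when $v'=-v$, and a value $\delta$ when $v'\perp v$ (put
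$\delta=0$ if $d=1$). By the Cauchy--Schwarz inequality
$|\beta|,|\delta|\le\alpha$. Hence
\[
\Big\|\sum_va_vu_v\Big\|_{\ell^2}^2
=(\alpha-\delta)|a|^2+(\beta-\delta)\sum_va_v\overline{a_{-v}}
+\delta\Big|\sum_va_v\Big|^2\le4\alpha|a|^2.\qedhere
\]
\end{proof}

\subsection{All together}
We now carry out the summation by parts. Before translating $w$ in a direction
$v$ we cut it off in that direction, so that all the translates stay inside
$B^+$.

\begin{proof}[Proof of Proposition \ref{prop:inf}]
Lemma \ref{lem:count} gives $|B_N|\le\|w\|_{\ell^1}\le18|B_N|$. Thus
$\ind{B_N}/|B_N|\le18\nu_N$, which is the first claim. To prove \eqref{eq:inf},
define for $v\in V$
\[
w_v(x)=w(x)\ind{\{|x\cdot v|<L\}},\qquad u_v(x)=w_v(x-v)-w(x).
\]
Fix $\xi$, write $\gamma=\gamma(\xi)$, and put
\[
a_v=e(-v\cdot\xi)-\gamma,\qquad b_v=1-\gamma\cos(2\pi v\cdot\xi)\ge0.
\]
By \eqref{eq:A},
\[
\sum_va_v=0\qquad\text{and}\qquad\sum_vb_v=|a|^2=2d(1-\gamma^2).
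\]
We have $\hat u_v(\xi)=e(v\cdot\xi)\hat w_v(\xi)-\hat w(\xi)$. Using first
$\sum_va_v=0$ and then $w_{-v}=w_v$, we get
\[
\sum_va_v\hat u_v(\xi)=\sum_v\big(1-\gamma e(v\cdot\xi)\big)\hat w_v(\xi)
=\sum_vb_v\hat w_v(\xi).
\]
The last sum differs from $|a|^2\hat w(\xi)$ by
$\sum_vb_v(\hat w_v(\xi)-\hat w(\xi))$. Consequently,
\begin{equation}
\label{eq:key}
|\hat w(\xi)|\le\frac1{|a|^2}\Big\|\sum_va_vu_v\Big\|_{\ell^1}
+\max_v\|w-w_v\|_{\ell^1}.
\end{equation}
For the second term, Chebyshev's inequality and \eqref{eq:mom} give
\begin{equation}
\label{eq:tail}
\|w-w_v\|_{\ell^1}\le2\kappa^2L^{-2}\|w\|_{\ell^1}
\lesssim\min\{\kappa^2,\kappa^{-2}\}\|w\|_{\ell^1},
\end{equation}
because $L=h^2/3$ and $h\ge\max\{1,\kappa/2\}$.

We turn to the first term. If $w_v(y)\ne0$, then
\[
|y+v|^2=|y|^2+2y\cdot v+1<N^2+3L+1=N^2+h^2+1.
\]
Both ends are integers, so $y+v\in B^+$. As also $\Omega\subseteq B^+$, every
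$u_v$ is supported in $B^+$. Next we check that
\[
|u_{e_1}(x)|\le|2x_1-1|/L,\qquad x\in\ZZ^d.
\]
If $|x_1-1|<L$, this holds because $w$ is a function of $|x|^2$ with Lipschitz
constant $1/L$, and $|x|^2-|x-e_1|^2=2x_1-1$. Otherwise
$|u_{e_1}(x)|\le1\le|x_1-1|/L$, and $|x_1-1|\le|2x_1-1|$ since $x_1$ is an
integer. Moreover, $u_{e_1}$ vanishes outside $\Omega\cup(\Omega+e_1)$. Hence,
by \eqref{eq:mom}, the bound $\kappa\le2h$ and Lemma \ref{lem:count},
\[
\|u_{e_1}\|_{\ell^2}^2\le\frac1{L^2}\sum_{y\in\Omega}
\big((2y_1-1)^2+(2y_1+1)^2\big)
\le\frac{16\kappa^2+2}{L^2}\,|\Omega|\lesssim h^{-2}|B_N|.
\]
Since $w$ is radial, the functions $u_v$ satisfy the hypothesis of
Lemma \ref{lem:orth}. The Cauchy--Schwarz inequality on $B^+$ and
Lemmas \ref{lem:orth} and \ref{lem:count} now give
\begin{equation}
\label{eq:bulk}
\Big\|\sum_va_vu_v\Big\|_{\ell^1}\le2|a|\,|B^+|^{1/2}\|u_{e_1}\|_{\ell^2}
\lesssim|a|\cdot\frac h\kappa\cdot\frac1h\,|B_N|
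\le\frac{|a|}{\kappa}\|w\|_{\ell^1}.
\end{equation}
Inserting \eqref{eq:tail} and \eqref{eq:bulk} into \eqref{eq:key} and dividing
by $\|w\|_{\ell^1}$, we arrive at
\[
|\hat\nu_N(\xi)|\lesssim\frac1{\kappa|a|}+\min\{\kappa^2,\kappa^{-2}\}.
\]
This is \eqref{eq:inf}, since $\kappa^2|a|^2=2N^2(1-\gamma^2)$.
\end{proof}

\end{document}
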